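\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\scan}{\mathrm{sc}}
\newcommand{\pr}{\mathrm{pr}}
\numberwithin{equation}{section}

\title[A Freudenthal suspension for spaces of long knots]{A Freudenthal suspension for spaces of long knots and for their classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of R.~Budney \cite{Budney08}: there is a map from the double suspension of the space of long knots in $\R^n$ to the space of long knots in $\R^{n+1}$ that induces an isomorphism of the first nontrivial homotopy groups. Its adjoint is $(3n-9)$--connected for $n\ge4$ and gives the Casson invariant for $n=3$. The map extends to a map of classifying spaces, which we define by an explicit formula on a model adapted from S.~Moriya and K.~Sakai \cite{MS}. We also show that, for $n\ge 5j-2$, exactly $j$ new dimensions are needed to contract the space of long $j$--embeddings in $\R^n$.
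\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\K_{n,j}$ be the space of smooth embeddings $\R^j\hookrightarrow\R^n$ that are standard outside the cube $(-1,1)^j$, and let $\K_n\simeq\K_{n,1}$ be the space of \emph{long knots} in $\R^n$. For $n\ge4$ the first nontrivial homotopy group of $\K_n$ is $\pi_{2n-6}\K_n\cong\Z$, so its degree rises by two with each new dimension. The inclusion $\iota\colon\K_n\to\K_{n+1}$ does not relate these groups. In fact Budney \cite[Proposition~5.1]{Budney08} found two null-homotopies of $\iota$, which together give a map $F\colon\Sigma\K_n\to\K_{n+1}$. In \cite[Section~5]{Budney08} he asked the following questions.
\begin{itemize}
\item Is $F$ null-homotopic?
\item If so, is it null-homotopic in two ways? Is there a ``Freudenthal suspension'' $\Sigma^2\K_n\to\K_{n+1}$ that induces an isomorphism $\pi_{2n-6}\K_n\cong\pi_{2n-4}\K_{n+1}$?
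\item What is the least $i$ for which $\K_{n,j}\to\K_{n+i,j}$ is null-homotopic?
\end{itemize}

Much is now known about the homotopy groups of these spaces, rationally \cite{AT,FTW}, in the concordance stable range \cite{ME}, and through graphing maps, which raise $n$ and $j$ together \cite{Budney08,Koytcheff}. Embedding calculus \cite{GW,BCSS} shows that $\pi_i\K_n$ and $\pi_{i+2}\K_{n+1}$ are abstractly isomorphic in a range. These computations do not provide a map defined on the whole of $\Sigma^2\K_n$, and to our knowledge the questions have remained open. Our main result answers the first two affirmatively.

\begin{thm}[Proposition~\ref{prop:F}, Theorems~\ref{thm:bottom} and \ref{thm:range}]\label{thm:intro1}
For each $n\ge3$ there is a pointed map $\Phi\colon\Sigma^2\K_n\to\K_{n+1}$, with adjoint $E\colon\K_n\to\Omega^2\K_{n+1}$, that has the following properties.
\begin{enumerate}
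\item The restriction of $\Phi$ to the equator $\Sigma\K_n$ is homotopic to $F$. Thus $F$ is null-homotopic, and the two hemispheres give distinct null-homotopies.
\item For $n\ge4$, the map $E$ is bijective on $\pi_i$ for $i<3n-9$ and surjective on $\pi_{3n-9}$. In particular it induces $\pi_{2n-6}\K_n\cong\pi_{2n-4}\K_{n+1}$.
\item For $n=3$, the map $E\colon\pi_0\K_3\to\pi_2\K_4\cong\Z$ is the Casson invariant, up to sign.
\end{enumerate}
\end{thm}

The range in (2) is sharp (Remark~\ref{rem:sharp}). It implies that the spaces $\K_n$ and the maps $\Phi$ form a model of a shifted sphere spectrum (Corollary~\ref{cor:sphere}).

To deloop $\Phi$ we use the idea by which Moriya and Sakai \cite{MS}, building on Galatius and Randal-Williams \cite{GRW}, proved Mostovoy's conjecture \cite{Mostovoy} that the space of short ropes is the classifying space $B\K_3$. They replace the bar construction by a space of curves equipped with slices that meet the curve once, and they compare models by retracting free ends. In such a model the curve stays in place while the slices vary. We may therefore apply operations that depend on the position along the curve. The operation that defines $\Phi$ is to add a polynomial of degree at most two as a new coordinate. A nonzero polynomial of this kind folds the line at most once, and the fold serves as a free end along which the curve can be undone. Applying it in this model, we obtain a delooping:

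\begin{thm}[Theorem~\ref{thm:sigma}]\label{thm:intro2}
There is a map $\sigma\colon\Sigma^2B\K_n\to B\K_{n+1}$ such that $E$ is homotopic to the composite
\[
 \K_n\longrightarrow\Omega B\K_n\longrightarrow\Omega^3B\K_{n+1}\simeq\Omega^2\K_{n+1}
\]
of the group completion map with the loop map induced by $\sigma$.
\end{thm}

For $n=3$ this and \cite{MS} give a map from the space of short ropes to $\Omega\K_4$. On fundamental groups it is the extension of the Casson invariant to the Grothendieck group of knots.

For the third question we determine the answer, for each $j$, for all but finitely many $n$.

\begin{thm}[Theorem~\ref{thm:higher}]\label{thm:intro3}
Let $j\ge2$ and $n\ge5j-2$. The inclusion $\K_{n,j}\to\K_{n+i,j}$ is null-homotopic if and only if $i\ge j$.
\end{thm}

The ``if'' part is elementary and holds for all $n$. We do not settle the converse for $n<5j-2$.

\section{Cut curve model of the classifying space of the space of long knots}\label{s:model}

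\subsection{Notations}
Spaces of maps carry the $C^\infty$--topology. An \emph{equivalence} is a weak homotopy equivalence, and we invert equivalences freely. For a subspace $Y^0\subset Y$ we write $Y/Y^0$ for the mapping cone of the inclusion. The standard inclusion $\R^j\to\R^n$ is denoted by $u$ and serves as base point. For $g\colon\R\to\R^n$ we write $g_1$ for the first coordinate of $g$.

\begin{defn}
A smooth map $g\colon\R\to\R^n$ is \emph{cut at} $a\in\R$ if $g-u$ vanishes to infinite order at $a$, and $g_1(t)-a$ has the same sign as $t-a$ for all $t$. For $a<b$, let $P_n(a,b)$ be the space of smooth maps that agree with $u$ outside $(a,b)$ and are cut at $a$ and at $b$. Let $K_n(a,b)\subset P_n(a,b)$ be the open subspace of embeddings. We put $\K_n:=K_n(-1,1)$.
\end{defn}

Being cut is a parametrized version of being reducible in the sense of \cite{MS}. The space $P_n(a,b)$ is convex. If $g\in P_n(a,b)$, then all zeros of $g'$, and both parameters of every double point of $g$, lie in $(a,b)$.

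\begin{rem}\label{rem:dilation}
For $c\in(a,b)$ and $0<\lambda\le1$ put
\[
 (d_\lambda g)(t):=u(c)+\lambda\bigl(g(c+(t-c)/\lambda)-u(c)\bigr).
\]
This dilation preserves $P_n(a,b)$ and preserves embeddings. Given $r>0$ and a compact family of maps that are standard outside $(a,b)$, it carries the family into $P_n(c-r,c+r)$ once $\lambda$ is small. Hence $\K_n\hookrightarrow\K_{n,1}$ is an equivalence. In the same way, the condition in \cite{Budney08} that the cube be mapped into a cube does not affect the homotopy type of $\K_{n,j}$.
\end{rem}

\subsection{The classifying space of $\K_n$}
Let $\M_n$ be the monoid of pairs $(T,g)$ with $T\ge0$ and $g\in K_n(0,T)$, where $K_n(0,0):=\{u\}$, under concatenation. We define $B\K_n$ as the realization of its semi-simplicial nerve.

\begin{defn}
Let $\widetilde N_p$ be the space of tuples $(a_0<\dots<a_p;g)$, where $g\colon\R\to\R^n$ agrees with $u$ outside $(a_0,a_p)$ and is cut at each $a_i$. The $i$-th face map forgets $a_i$. For $i=0$ or $i=p$ it also replaces $g$ by $u$ outside the remaining cuts. Let $N_\bullet=N_\bullet(n)$ be the semi-simplicial subspace where $g$ is an embedding, and $N^0_\bullet$ the subspace where $g=u$.
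\end{defn}

A point of $\widetilde N_p$ amounts to the cuts $a_i$ together with $p$ \emph{pieces} $g^{(i)}\in P_n(a_{i-1},a_i)$. The map $g$ is an embedding if and only if every piece is. Rescaling the pieces gives a homeomorphism
\begin{equation}\label{eq:product}
 \widetilde N_p\cong\{a_0<\dots<a_p\}\times P_n(0,1)^p .
\end{equation}

The following is the counterpart of \cite[Proposition~2.10]{MS} for parametrized curves in any dimension.

\begin{prop}\label{prop:model}
There are equivalences $\|N_\bullet\|\simeq B\K_n$ and $\|N^0_\bullet\|\simeq *$.
\end{prop}
\begin{proof}
Translating each piece so that it starts at $0$ defines a map from $N_\bullet$ to the nerve of $\M_n$. In level $p$ it is the projection $\R\times(\M_n^{>0})^p\to\M_n^p$, where $\M_n^{>0}$ is the part with $T>0$. The homotopy $(T,g)\mapsto(T+s,g)$ shows that $\M_n^{>0}\hookrightarrow\M_n$ is an equivalence. Each $N^0_p$ is convex. Both claims follow, since a levelwise equivalence of semi-simplicial spaces induces an equivalence of realizations \cite[Theorem~2.2]{ERW}.
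\end{proof}

From now on we identify $B\K_n$ with $\|N_\bullet\|/\|N^0_\bullet\|$. The edges $(-1<1;g)$ define a map $\eta\colon\Sigma\K_n\to B\K_n$, whose adjoint is the group completion map. For $n\ge4$ the space $\K_n$ is connected, so this adjoint is an equivalence \cite{Segal}.

\section{The suspension map}\label{s:suspension}

In this section we construct $\Phi$ and $\sigma$ and prove Theorems~\ref{thm:intro1} and \ref{thm:intro2}. We first realize the double suspensions as spaces of curves with a height function. We then compute the effect of $\Phi$ on the resolutions of singular knots.

\subsection{Curves with a height function}
For $v=(v_1,v_2)\in\R^2$ put $h_v(t):=v_1t+v_2t^2$. For $g\colon\R\to\R^n$ define $S(v,g)\colon\R\to\R^{n+1}$ by
\begin{equation}\label{eq:S}
 S(v,g)(t):=\bigl(g(t),\;h_v(t)-h_v(g_1(t))\bigr).
\end{equation}
This is the curve $(g,h_v)$ followed by the diffeomorphism $(x,z)\mapsto(x,z-h_v(x_1))$ of $\R^n\times\R$. So it is an embedding if and only if $(g,h_v)$ is. It is standard wherever $g$ is, and it is cut wherever $g$ is. Moreover $S(0,g)=\iota g$ and $S(v,u)=u$.

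\begin{defn}
Put
\begin{align*}
 X&:=\{(v,g)\in\R^2\times P_n(-1,1)\mid(g,h_v)\text{ is an embedding}\},\\
 X_p&:=\{(v;a_0<\dots<a_p;g)\in\R^2\times\widetilde N_p\mid(g,h_v)\text{ is an embedding}\}.
\end{align*}
These are open subsets of the indicated products. A superscript $0$ denotes the part where $g=u$, and a superscript $\times$ denotes the part where $v\ne0$.
\end{defn}

The curve $(g,h_v)$ is an embedding if and only if each $(g^{(i)},h_v)$ is. Hence $X_\bullet$ is a semi-simplicial space, and \eqref{eq:S} defines maps of pairs
\begin{equation}\label{eq:Smaps}
 S\colon(X,X^0)\to(\K_{n+1},u),\qquad
 S\colon(X_\bullet,X^0_\bullet)\to\bigl(N_\bullet(n+1),N^0_\bullet(n+1)\bigr).
\end{equation}

The next lemma plays the role that Mostovoy's retraction of a rope from a free end \cite[Lemma~10]{Mostovoy} plays in \cite{MS}. The use of secants resembles the null-homotopy of the Smale--Hirsch map due to Goodwillie and Sinha; see \cite[Section~2]{Budney08}.

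\begin{lem}\label{lem:fold}
For $v\ne0$ and $a<b$, the space $U$ of those $g\in P_n(a,b)$ for which $(g,h_v)$ is an embedding is weakly contractible.
\end{lem}
\begin{proof}
If $h_v'$ has no zero in $(a,b)$, then $U=P_n(a,b)$, which is convex. Otherwise $h_v(t)=v_2(t-c)^2+\text{const}$ with $v_2\ne0$ and $c\in(a,b)$. Then $(g,h_v)$ is an embedding if and only if the smooth even function
\[
 \delta_g(s):=\frac{g(c+s)-g(c-s)}{2s},\qquad\delta_g(0):=g'(c),
\]
has no zero.

Choose $r>0$ with $[c-r,c+r]\subset(a,b)$. Let $U'$ (resp.\ $U''$) be the space of all smooth maps $g$ that are standard outside $(c-r,c+r)$ (resp.\ $(a,b)$) and for which $\delta_g$ has no zero. The dilations of Remark~\ref{rem:dilation} satisfy $\delta_{d_\lambda g}(s)=\delta_g(s/\lambda)$. So they preserve $U$, $U'$ and $U''$, and they carry any compact subset of $U''$ into $U\cap U'$. Thus the inclusions $U\subset U''\supset U'$ are equivalences.

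An element of $U'$ can be written uniquely as
\[
 g(c+s)=u(c)+\gamma(s)+s\,\delta(s).
\]
Here $\gamma$ and $\delta$ are smooth and even, $\delta$ has no zero, and for $|s|\ge r$ we have $\gamma(s)=0$ and $\delta(s)=(1,0,\dots,0)$. Every such pair $(\gamma,\delta)$ occurs. By Whitney \cite{Whitney} we have $\delta(s)=\phi(s^2)$ for a smooth function $\phi$ on $[0,\infty)$, and $\phi$ depends continuously on $\delta$ by the open mapping theorem. Now
\[
 \gamma_\tau:=(1-\tau)\gamma,\qquad\delta_\tau(s):=\phi(s^2+\tau r^2)\qquad(0\le\tau\le1)
\]
is a contraction of $U'$ to $u$.
\end{proof}

\begin{prop}\label{prop:double}
There are equivalences
\[
 X/X^0\simeq\Sigma^2\K_n,\qquad\|X_\bullet\|/\|X^0_\bullet\|\simeq\Sigma^2B\K_n .
\]
\end{prop}
\begin{proof}
Write $\R^2_\times:=\R^2\setminus\{0\}$. By \eqref{eq:product}, the projection
\[
 X_p^\times\to\R^2_\times\times\{a_0<\dots<a_p\}
\]
is the restriction of a product projection to an open set, so it is a Serre microfibration. Its fibers are products of spaces as in Lemma~\ref{lem:fold}. A Serre microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma~2.2]{Weiss}, and hence an equivalence. The subspace $X_p^{0\times}$ is a section of this projection, so $X_p^{0\times}\hookrightarrow X_p^\times$ is an equivalence. The same argument applies to $X^{0\times}\hookrightarrow X^\times$.

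Let $(Z,Y)$ be either $(X,\K_n)$ or $(\|X_\bullet\|,\|N_\bullet\|)$. In both cases $Z^0=\R^2\times Y^0$, and $Z^{0\times}\hookrightarrow Z^\times$ is an equivalence. A point of $Z$ with $v=0$ has $g$ embedded. So $Z$ is the union of the open sets $Z^\times$ and $\R^2\times Y$, whose intersection is $\R^2_\times\times Y$. Put $S^2=\R^2/\R^2_\times$ and consider
\begin{equation}\label{eq:zigzag}
 Z/Z^0\longrightarrow(Z/Z^\times)\big/(Z^0/Z^{0\times})\longleftarrow S^2\wedge(Y/Y^0).
\end{equation}
The first map is an equivalence because $Z^\times/Z^{0\times}$ is weakly contractible. The second is induced by $\R^2\times Y\subset Z$. It is an equivalence because $Z$ is the homotopy pushout of the open cover.
\end{proof}

Define $\Phi\colon\Sigma^2\K_n\to\K_{n+1}$ and $\sigma\colon\Sigma^2B\K_n\to B\K_{n+1}$ to be the maps induced by \eqref{eq:Smaps} under these equivalences.

\begin{thm}\label{thm:sigma}
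The following diagram commutes up to homotopy.
\[
 \xymatrix{
  S^2\wedge\Sigma\K_n\ar[r]^-{\Sigma\Phi}\ar[d]_-{1\wedge\eta}&\Sigma\K_{n+1}\ar[d]^-{\eta}\\
  S^2\wedge B\K_n\ar[r]^-{\sigma}&B\K_{n+1}
 }
\]
Consequently $E$ factors as in Theorem~\ref{thm:intro2}.
\end{thm}
\begin{proof}
The edges with cuts $-1<1$ define a map $[0,1]\times X\to\|X_\bullet\|$. It preserves $v$, commutes with $S$, and sends $\{0,1\}\times X$ and $[0,1]\times X^0$ into $\|X_\bullet^0\|$. On $[0,1]\times\R^2\times\K_n$ it is the product of the identity of $\R^2$ with the map defining $\eta$. By the naturality of \eqref{eq:zigzag} it therefore induces $1\wedge\eta$, and the square commutes. The last statement follows by taking adjoints, since $\K_{n+1}\to\Omega B\K_{n+1}$ is an equivalence for $n\ge3$.
\end{proof}

\subsection{Budney's map}
We recall the definition of $F$ from \cite[Proposition~5.1]{Budney08}. Fix a bump function $\beta$ supported in $[-1,1]$, whose derivative is positive on $(-1,0)$ and negative on $(0,1)$. Each of the two null-homotopies of $\iota$ has three stages. First the knot is shrunk into one half of $[-1,1]$. Then the shrunken knot $g$ follows the path
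\[
 (g^s,s\beta),\qquad g^s:=(1-s)g+su\qquad(0\le s\le1).
\]
Finally the graph $(u,\beta)$ is flattened.

\begin{prop}\label{prop:F}
Up to the orientation of the suspension coordinate, $F$ is homotopic to the restriction of $\Phi$ to the equator $\{v_2=0\}$. In particular $F$ is null-homotopic.
\end{prop}
\begin{proof}
Compose the second and third stages with the shears $(x,z)\mapsto(x,z-\theta s\beta(x_1))$ for $0\le\theta\le1$, where $s\beta$ is the last coordinate of the curve at that moment. At $\theta=1$ the third stage is constant and the second is
\[
 t\mapsto\bigl(g^s(t),\;s\beta(t)-s\beta(g^s_1(t))\bigr).
\]
In this formula deform $\beta$ linearly to $\pm t$, where the sign is that of $\beta'$ on the half containing the knot. The derivative never vanishes on that open half, so the curves remain long knots. Since $\pm t$ is monotone everywhere, we can now undo the shrinking. Thus $F$ is homotopic to $S\circ\varphi$, where
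\[
 \varphi\colon\Sigma\K_n\to X/X^0,\qquad\varphi(s,g):=\bigl((s,0),g^{|s|}\bigr)\qquad(-1\le s\le1).
\]
The homotopy $((s,0),g^{\theta|s|})$ stays in $X$. It sends $\{s\ne0\}$ into $X^\times$ and $\{g=u\}$ into $X^0$. So in the middle term of \eqref{eq:zigzag}, the map $\varphi$ is homotopic to $(s,g)\mapsto((s,0),g)$. This is the inclusion $S^1\wedge\K_n\to S^2\wedge\K_n$ of the equator.
\end{proof}

If the null-homotopies given by the two hemispheres were homotopic, then $\Phi$ would be null-homotopic. Theorem~\ref{thm:bottom} below excludes this.

\subsection{The first nontrivial homotopy group}
We use the cycles obtained by resolving double points, which go back to Vassiliev and were studied in higher dimensions in \cite{CCL}.

\begin{defn}
An immersion $g\colon\R\to\R^m$, standard outside $(-1,1)$, is \emph{doubly singular} if it identifies exactly two pairs of points $\{t_1,t_1'\}$ and $\{t_2,t_2'\}$, these pairs are disjoint and lie in $(-1,1)$, and $g'(t_i)$ and $g'(t_i')$ are linearly independent for $i=1,2$. The two pairs are the \emph{chords} of $g$. They \emph{cross} if their points alternate on $\R$.
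\end{defn}

Let $\nu_i\cong\R^{m-2}$ be the orthogonal complement of the plane spanned by $g'(t_i)$ and $g'(t_i')$, and let $\pr_i$ be the orthogonal projection to $\nu_i$. Choose a bump function $\rho_i$ with small support that equals $1$ near $t_i$, and put
\[
 g_{x,y}:=g+\rho_1x+\rho_2y\qquad(x\in\nu_1,\ y\in\nu_2).
\]
For small $x$ and $y$ this is an immersion. It identifies the first chord if $x=0$, the second chord if $y=0$, and no other points. The torus $|x|=|y|=\epsilon$ defines the \emph{resolution class}
\[
 r(g)\in\widetilde H_{2m-6}(\K_m),
\]
whose sign depends on orientations of $\nu_1$ and $\nu_2$. For $m=3$ it is the alternating sum of the four resolutions of $g$.

We call a smooth family $f_w$ of long curves, with $w\in\R^{2m-4}$ and $f_0=g$, \emph{transverse} if the map
\[
 w\mapsto\bigl(\pr_i(f_w(t_i)-f_w(t_i'))\bigr)_{i=1,2}\in\nu_1\times\nu_2
\]
has invertible derivative at $0$.

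\begin{lem}\label{lem:transverse}
In a transverse family, the parameters near $0$ for which $f_w$ is not an embedding form two transverse submanifolds of codimension $m-2$. A small torus linking them represents $\pm r(g)$.
\end{lem}
\begin{proof}
Let $f$ be close to $g$. Project its two branches near $t_i$ and $t_i'$ to $\nu_i^\perp$. By the implicit function theorem they cross at a unique pair of parameters. Let $\mu_i(f)\in\nu_i$ be the difference of the values of $f$ at these parameters. Then $f$ is an embedding if and only if $\mu_1(f)\ne0$ and $\mu_2(f)\ne0$. The derivative of $\mu_i$ at $g$ is $\dot f\mapsto\pr_i(\dot f(t_i)-\dot f(t_i'))$. So we may take $(x,y)=(\mu_1(f_w),\mu_2(f_w))$ as coordinates near $w=0$, which proves the first claim.

On the segment from $f_w$ to $g_{x,y}$ we have $(\mu_1,\mu_2)=(x,y)+O(|x|^2+|y|^2)$. So these segments consist of embeddings when $|x|=|y|=\epsilon$ is small.
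\end{proof}

\begin{lem}\label{lem:weights}
Let $m\ge4$. Then $\K_m$ is $(2m-7)$--connected and $\pi_{2m-6}\K_m\cong H_{2m-6}(\K_m)\cong\Z$. The class $r(g)$ is a generator if the chords of $g$ cross, and is zero otherwise.
\end{lem}
\begin{proof}
Budney \cite[Section~3]{Budney08}, building on work of Turchin and Sinha, proves the first sentence. He also shows that $r(g)$ is a generator for a doubly singular $g$ with crossing chords.

Consider two doubly singular curves whose chords are arranged in the same way. We may reparametrize them to have the same chords, and join them by a generic path of maps that identify these chords. As $m\ge4$, this path consists of doubly singular curves. So $\pm r(g)$ depends only on the arrangement of the chords.

If the chords do not cross, one of them has adjacent endpoints. We may then assume that this chord comes from a small curl inserted in a straight segment of $g$. The resolutions of the curl form a map $S^{m-3}\to\K_m$, which is null-homotopic because $m-3\le2m-7$. Inserting the null-homotopy in the segment shows that the torus bounds.
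\end{proof}

\begin{prop}\label{prop:resolution}
Let $n\ge3$, and let $g\in P_n(-1,1)$ be doubly singular with $t_1+t_1'\ne t_2+t_2'$. Then the homomorphism
\[
 \widetilde H_{2n-6}(\K_n)\cong H_{2n-4}(\Sigma^2\K_n)\xrightarrow{\Phi_*}H_{2n-4}(\K_{n+1})
\]
sends $r(g)$ to $\pm r(\iota g)$. If the normal spaces of $\iota g$ are oriented as $\nu_i\oplus\R$, the sign depends only on $n$ and the numbers $t_i,t_i'$.
\end{prop}
\begin{proof}
Put
\[
 \alpha_i(v):=h_v(t_i)-h_v(t_i')=(t_i-t_i')\bigl(v_1+(t_i+t_i')v_2\bigr).
\]
By hypothesis, $\alpha_1$ and $\alpha_2$ are linear coordinates on $\R^2$. For small $x$ and $y$, the pair $(v,g_{x,y})$ belongs to $X$ if and only if $(x,\alpha_1(v))\ne0$ and $(y,\alpha_2(v))\ne0$. So we have a torus
\[
 \mathbb T:=\{(v,x,y)\mid|(x,\alpha_1(v))|=|(y,\alpha_2(v))|=\epsilon\}\cong S^{n-2}\times S^{n-2}
\]
mapping to $X$. By \eqref{eq:zigzag}, the isomorphism $H_{2n-4}(X/X^0)\cong\widetilde H_{2n-6}(\K_n)$ is given by intersection with $\{v=0\}$. The torus $\mathbb T$ meets $\{v=0\}$ transversely in the torus $|x|=|y|=\epsilon$. Hence $[\mathbb T]$ corresponds to $r(g)$.

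Now consider the family $S(v,g_{x,y})$ through $\iota g$. The difference of its values at $t_1$ and $t_1'$ is $(x,\alpha_1(v)+O(|v||x|))$, and similarly for the second chord. So this family is transverse, and $\mathbb T$ links its two loci of non-embeddings. Lemma~\ref{lem:transverse} gives $S_*[\mathbb T]=\pm r(\iota g)$. The orientations involved are determined by those of the $\nu_i$ and by the linear map $(\alpha_1,\alpha_2)$.
\end{proof}

\begin{thm}\label{thm:bottom}
For $n\ge4$, the map $E$ induces an isomorphism $\pi_{2n-6}\K_n\cong\pi_{2n-4}\K_{n+1}$. For $n=3$, the map $E\colon\pi_0\K_3\to\pi_2\K_4\cong\Z$ is $\pm c_2$, where the Casson invariant $c_2$ is the second coefficient of the Conway polynomial.
\end{thm}
\begin{proof}
Crossing chords have different midpoints, so Proposition~\ref{prop:resolution} applies to them. For $n\ge4$ the claim follows from Lemma~\ref{lem:weights} and the Hurewicz theorem.

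For $n=3$ we obtain an integer knot invariant $\omega$ that vanishes on the unknot. Its alternating sum over the resolutions of a doubly singular $g$ as in Proposition~\ref{prop:resolution} is $\pm r(\iota g)$.

Take a singular knot with three double points, parametrized so that the first two chords have different midpoints. Let $g^+$ and $g^-$ be its resolutions at the third double point. Using the fourth coordinate, we can join $\iota g^+$ to $\iota g^-$ by a path of doubly singular curves that is constant near the first two chords. So $r(\iota g^+)=r(\iota g^-)$, and the alternating sum of $\omega$ over all eight resolutions vanishes. Thus $\omega$ has finite type at most two.

Such an invariant, if it vanishes on the unknot, equals $c_2$ times its value on the diagram with two crossing chords \cite{BarNatan}. By Lemma~\ref{lem:weights} this value is $\pm1$.
\end{proof}

\subsection{The range of the suspension}
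We use two results of embedding calculus for $n\ge4$.
\begin{itemize}
\item The map $\K_n\to T_3\K_n$ to the third stage of the Taylor tower is $3(n-3)$--connected \cite{GW,GK}.
\item There is an equivalence $T_3\K_n\simeq\Omega^3H_n$, where $H_n$ is the homotopy fiber of $S^{n-1}\vee S^{n-1}\to S^{n-1}\times S^{n-1}$. See \cite[Section~5]{GW}, and \cite[Section~3]{BCSS}, where the computation is written out for $n=3$.
\end{itemize}

\begin{lem}\label{lem:generator}
For $n\ge4$, a generator $s_n\colon S^{2n-6}\to\K_n$ is bijective on $\pi_i$ for $i<3n-9$.
\end{lem}
\begin{proof}
By the theorems of Ganea and James, $H_n\simeq\Sigma(\Omega S^{n-1}\wedge\Omega S^{n-1})$ is a wedge of one sphere $S^{2n-3}$ and of spheres of dimension at least $3n-5$. So $\Omega^3S^{2n-3}\to\Omega^3H_n$ is $(3n-9)$--connected. The map $S^{2n-6}\to\Omega^3S^{2n-3}$ is $(4n-13)$--connected, and $4n-13\ge3n-9$. Hence a generator of $\pi_{2n-6}T_3\K_n$ is a $(3n-9)$--connected map. The lemma follows, since $\K_n\to T_3\K_n$ is bijective on $\pi_i$ for $i<3n-9$, and $2n-6<3n-9$.
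\end{proof}

\begin{thm}\label{thm:range}
For $n\ge4$, the map $E$ is bijective on $\pi_i$ for $i<3n-9$ and surjective on $\pi_{3n-9}$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:bottom} we may take $s_{n+1}=\Phi\circ\Sigma^2s_n$. We then have a commutative diagram
\[
 \xymatrix{
  S^{2n-6}\ar[r]\ar[d]_-{s_n}&\Omega^2S^{2n-4}\ar[d]^-{\Omega^2s_{n+1}}\\
  \K_n\ar[r]^-{E}&\Omega^2\K_{n+1}
 }
\]
whose top map is $(4n-13)$--connected. By Lemma~\ref{lem:generator}, the left map is bijective on $\pi_i$ for $i<3n-9$, and the right map is bijective on $\pi_i$ for $i\le3n-9$.
\end{proof}

\begin{rem}\label{rem:sharp}
No map $\K_n\to\Omega^2\K_{n+1}$ is injective on $\pi_{3n-9}$ for $n\ge4$. Indeed, $\pi_{3n-9}\K_n$ is infinite, because it contains the rational class of the graph with two loops and two hairs \cite{AT,FTW}. On the other hand $\pi_{3n-7}\K_{n+1}\cong\pi_{3n-7}S^{2n-4}$ is finite.
\end{rem}

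\begin{cor}\label{cor:sphere}
The spectrum with $\K_n$ in level $2n$ and structure maps $\Phi$ is equivalent to the sixfold desuspension of the sphere spectrum.
\end{cor}
\begin{proof}
The maps $s_n$, chosen as in the last proof, define a map from that desuspension. It is bijective on $\pi_k$, because $s_n$ is bijective on $\pi_{k+2n}$ whenever $n\ge 4$ and $n>k+9$.
\end{proof}

\section{Long embeddings of higher dimension}\label{s:higher}

In this section we prove Theorem~\ref{thm:intro3} in the following form.

\begin{thm}\label{thm:higher}
Let $j\ge2$. The inclusion $\K_{n,j}\to\K_{n+j,j}$ is null-homotopic for every $n$. If $n\ge5j-2$, then the inclusion $\K_{n,j}\to\K_{n+j-1,j}$ is nonzero on $H_d(-;\Z/2)$, where $d:=2n-j-5$.
\end{thm}

The first claim is the classical unknotting by height functions. Put $f^s:=(1-s)f+su$, and let $p\colon\R^n\to\R^j$ be the projection. The map
\[
 x\mapsto\bigl(f^s(x),\;sx-sp(f^s(x))\bigr)
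\]
is standard outside the cube. For $s>0$ it is a shear of the embedding $(f^s(x),sx)$. It therefore gives the required null-homotopy.

For the second claim we reduce to long knots and then construct a cycle. From now on $n\ge5j-2$, and homology has coefficients in $\Z/2$.

\subsection{Scanning and graphing}
Write a point of $\R^j$ as $(y,t)\in\R^{j-1}\times\R$, and write $f=(f^{\mathrm I},f^{\mathrm{II}})$ with values in $\R^{j-1}\times\R^{n-j+1}$. We use smooth loops. The scanning and graphing maps of \cite{Budney08},
\[
 \K_{n,j}\xrightarrow{\ \scan\ }\Omega^{j-1}\K_{n,1}\xrightarrow{\ \gr\ }\K_{n+j-1,j},
\]
are given by
\[
 \scan(f)(y)(t):=\bigl(f^{\mathrm{II}}(y,t),\,f^{\mathrm I}(y,t)-y\bigr),\qquad
 \gr(\ell)(y,t):=\bigl(y,\,\ell(y)(t)\bigr).
\]

\begin{lem}\label{lem:factor}
The inclusion $\K_{n,j}\to\K_{n+j-1,j}$ is homotopic to $\gr\circ\scan$, and $\gr$ induces an isomorphism on $H_d$.
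\end{lem}
\begin{proof}
Scaling the last coordinates joins $(f^{\mathrm I},f^{\mathrm{II}},0)$ to $(f^{\mathrm I},f^{\mathrm{II}},f^{\mathrm I}-y)$. The shears $(a,b,c)\mapsto(a-\theta c,b,c)$ join the latter to $(y,f^{\mathrm{II}},f^{\mathrm I}-y)=\gr(\scan(f))$.

Budney \cite[Section~3]{Budney08} proves the following for $m-k\ge3$ and $2m-3k-3\ge0$.
\begin{itemize}
\item The space $\K_{m,k}$ is $(2m-3k-4)$--connected, and $\pi_{2m-3k-3}\K_{m,k}$ is $\Z$ or $\Z/2$.
\item For $k\ge2$, the graphing map $\Omega\K_{m-1,k-1}\to\K_{m,k}$ is surjective on $\pi_i$ for $i\le2m-2k-5$.
\end{itemize}
Apply this with $m=n+k-1$ and $k=2,\dots,j$. It shows that $\gr$ is a map of $(d-1)$--connected spaces which on $\pi_d$ is a surjection from $\Z$ to $\Z$ or $\Z/2$. The Hurewicz theorem completes the proof.
\end{proof}

It remains to find a class in $H_d(\K_{n,j})$ with nonzero image under $\scan$.

\subsection{A cycle of resolved immersions}
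Let $C$ be the quotient of $(S^{j-1})^3$ by the free action of $(\Z/2)^2$ generated by
\[
 (w_0,w_1,w_2)\mapsto(-w_0,w_2,w_1),\qquad(w_0,w_1,w_2)\mapsto(w_0,-w_1,-w_2).
\]
It is a closed manifold of dimension $3(j-1)$. A point $c\in C$ determines an unordered pair of disjoint \emph{chords} in the open cube,
\[
 A_\pm:=\bigl\{\tfrac12w_0\pm\tfrac18w_1,\ -\tfrac12w_0\pm\tfrac18w_2\bigr\}.
\]

\begin{lem}\label{lem:family}
There is a smooth family of immersions $f_c\colon\R^j\to\R^n$, $c\in C$, standard outside the cube, with the following properties. The pairs of points identified by $f_c$ are exactly the two chords of $c$. At each of the two double points the tangent spaces span a subspace of dimension $2j$.
\end{lem}
\begin{proof}
Let $\chi$ be a smooth function that is positive on the open cube and zero elsewhere. Consider the maps $f=u+\chi q$, where $q$ is a polynomial map of degree at most a large fixed number. Those that identify both chords of $c$ form the fiber over $c$ of an affine bundle. We must avoid three conditions:
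\begin{itemize}
\item $f(x)=f(x')$, where $x\ne x'$ and $\{x,x'\}$ is not a chord;
\item $df_x(\xi)=0$, where $|\xi|=1$;
\item $df_a(\xi)=df_{a'}(\xi')$, where $\{a,a'\}$ is a chord and $|\xi|^2+|\xi'|^2=1$.
\end{itemize}
None of these can hold if all the points involved lie outside the open cube. Otherwise each consists of $n$ independent affine equations on the fiber, and depends on at most $2j$ auxiliary parameters. Since $n-2j>3(j-1)=\dim C$, a generic section avoids all three.
\end{proof}

For a chord $A=\{a,a'\}$, let $\nu_A$ be the orthogonal complement of the span of the two tangent spaces, and put
\[
 V_A:=\{z_A=(z_a,z_{a'})\in\nu_A\times\nu_A\mid z_a+z_{a'}=0\}.
\]
The spaces $V_{A_+}\oplus V_{A_-}$ form a vector bundle $V$ of rank $2(n-2j)$ over $C$. Fix a bump function $\rho$ that equals $1$ near $0$ and is supported in the ball of radius $1/10$. For $z\in V_c$ put
\[
 f_{c,z}(x):=f_c(x)+\sum_a\rho(x-a)z_a,
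\]
where $a$ runs over the four points of the chords. For $z$ in a small open disk bundle $V'\subset V$, this is an immersion that identifies exactly the chords $A$ with $z_A=0$. So for small $\epsilon$ the closed manifold
\[
 T:=\{(c,z)\in V'\mid|z_{A_+}|=|z_{A_-}|=\epsilon\}
\]
maps to $\K_{n,j}$. Its dimension is $3(j-1)+2(n-2j-1)=d$.

\begin{lem}\label{lem:nonzero}
The class $\scan_*[T]$ is nonzero.
\end{lem}
\begin{proof}
Let $S^{j-1}=\R^{j-1}\cup\{\infty\}$ and $W:=V'\times S^{j-1}$, so that $\dim W=2n-4$. The formula for $\scan$ gives a family of long immersed curves
\[
 \ell(c,z,y):=\scan(f_{c,z})(y),\qquad(c,z,y)\in W.
\]
It suffices to show that $\ell_*[T\times S^{j-1}]\ne0$ in $H_{2n-6}(\K_{n,1})$, since this class is the image of $\scan_*[T]\times[S^{j-1}]$ under evaluation.

Write $a^\perp\in\R^{j-1}$ for the $y$--component of $a\in\R^j$, and put $\pi_A:=(a^\perp-y,\,a'^\perp-y)$. The curve $\ell(c,z,y)$ fails to be an embedding exactly when $(z_A,\pi_A)=0$ for one of the two chords $A$.

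Both $\pi_{A_+}$ and $\pi_{A_-}$ vanish if and only if $y=0$ and $w_0^\perp=w_1^\perp=w_2^\perp=0$. This happens at exactly two points of $C\times S^{j-1}$, one with $w_1=w_2$ and one with $w_1=-w_2$. On the $t$--axis the chords are, respectively,
\[
 \{\tfrac58,-\tfrac38\},\ \{\tfrac38,-\tfrac58\}\qquad\text{and}\qquad\{\tfrac58,-\tfrac58\},\ \{\tfrac38,-\tfrac38\}.
\]
The first two cross and the last two do not. Let $g$ and $\bar g$ be the corresponding doubly singular curves, at $z=0$.

Near each of these two points, $(z_{A_+},\pi_{A_+},z_{A_-},\pi_{A_-})$ are coordinates on $W$. Modulo the two tangent vectors of the curve, the difference of the values of $\ell$ at the ends of the chord $A$ is, to first order and up to the permutation of coordinates in $\scan$,
\[
 z_a-z_{a'}+df_a(y-a^\perp,0)-df_{a'}(y-a'^\perp,0).
\]
Since $\R^n=\nu_A\oplus\operatorname{im}df_a\oplus\operatorname{im}df_{a'}$, the family $\ell$ is transverse at $g$ and at $\bar g$.

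Choose a smooth function $\kappa\colon[0,\infty)\to[0,\infty)$ that is the identity near $0$, positive away from $0$, and constant near $\infty$. For $\lambda\ge0$ put
\[
 T_\lambda:=\bigl\{(c,z,y)\in W\bigm||z_A|^2+\lambda\kappa(|\pi_A|^2)=\epsilon^2\text{ for both chords }A\bigr\}.
\]
Every point of $T_\lambda$ gives an embedding, and $T_0=T\times S^{j-1}$. For large $\Lambda$, the set $T_\Lambda$ lies in the two coordinate neighborhoods. In each of them it is a product of two ellipsoids that link the two loci of non-embeddings.

The union of the $T_\lambda\times\{\lambda\}$ for $0\le\lambda\le\Lambda$ is compact. It is the zero set of a section of the rank two bundle over $W\times[0,\Lambda]$ whose coordinates are indexed by the two chords. This section is transverse to zero at $\lambda=0$ and $\lambda=\Lambda$. A small perturbation therefore gives a compact bordism from $T_0$ to $T_\Lambda$, all of whose points give embeddings. By Lemmas~\ref{lem:transverse} and \ref{lem:weights},
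\[
 \ell_*[T\times S^{j-1}]=r(g)+r(\bar g)=r(g)\ne0 .\qedhere
\]
\end{proof}

Lemmas~\ref{lem:factor} and \ref{lem:nonzero} show that $[T]$ has nonzero image in $H_d(\K_{n+j-1,j})$. This proves Theorem~\ref{thm:higher}. Theorem~\ref{thm:intro3} follows, because a null-homotopy in $\K_{n+i,j}$ is also one in every higher dimension.

\end{document}
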